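\documentclass[12pt]{amsart}
\usepackage{amssymb,array}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Cyc}{Cyc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{case}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\title{$G$-Fano threefolds with class group of rank greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Prokhorov classified the terminal Gorenstein $G$-Fano threefolds of Picard number greater than $1$. They all have degree at least $12$. We assume only that the Weil divisor class group has rank greater than $1$ and that the degree is at least $10$. Besides the known threefolds of index greater than $1$, exactly $34$ further types appear.
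\end{abstract}
\maketitle

\section{Introduction}

\begin{case}
Let $X$ be a Fano threefold with terminal Gorenstein singularities over a field $\Bbbk$ of characteristic $0$. Let $G$ be either a finite group of automorphisms of $X$, with $\Bbbk=\bar\Bbbk$ (\emph{geometric case}), or the Galois group of $\bar\Bbbk/\Bbbk$ (\emph{algebraic case}). All invariants below are those of $X\otimes\bar\Bbbk$. One calls $X$ a \emph{$G$-Fano threefold} if $\rk\Cl(X)^G=1$.

By \cite[Theorem 1.2 and \S6]{P2}, the $G$-Fano threefolds with $\rho(X)>1$ form eight families, of degrees between $12$ and $48$. See \cite{CFST} for another proof in the smooth case. Those of index greater than $1$ are treated in \cite{P1}. The remaining ones satisfy $\Pic(X)=\ZZ K_X$ and form the \emph{main series}. Here $-K_X^3=2g-2$ with $g\le10$ or $g=12$. Prokhorov proved that they contain no planes if $g\ge6$ \cite{P3}, and classified them for $g=12$ \cite{P4}. We know of no classification of the non-factorial ones in any other genus.

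In this paper the hypothesis $\rho(X)>1$ of \cite{P2} is weakened to $\rk\Cl(X)>1$ and $-K_X^3\ge10$.
\end{case}

\begin{case}
Put $H=-K_X$ and $(D,D')=H\cdot D\cdot D'$. If $X$ is nodal, let $C_1,\dots,C_N$ be the exceptional curves of a $\QQ$-factorialization, and define
\[
\nu\colon\Cl(X)\to\ZZ^N,\qquad \nu_i(D)=D\cdot C_i .
\]
For other singularities the $C_i$ are defined by a local perturbation, see \ref{virtual}. The \emph{type} of $X$ is the lattice $\Cl(X)$ together with $H$ and $\nu$, up to permutations and sign changes of the $\nu_i$. We say that $X$ \emph{has graph} $\Gamma$ if the image of $\nu$ is the lattice of coboundaries of the connected graph $\Gamma$.
\end{case}

\begin{theorem}\label{main}
Let $X$ be a $G$-Fano threefold with $r:=\rk\Cl(X)>1$ and $-K_X^3\ge10$. Then one of the following holds.
\begin{enumerate}
\item $\rho(X)>1$, and $X$ belongs to one of the eight families of \cite{P2}.
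\item $\rho(X)=1$, and $X$ is a quadric cone or one of the del Pezzo threefolds of \cite{P1}.
\item $X$ is of the main series and has one of the $34$ types of Table~1.
\end{enumerate}
Each of the $34$ types is the type of a $G$-Fano threefold over a finitely generated extension of $\CC$.
\end{theorem}

\begin{center}\small
\textsc{Table 1}\\[4pt]
\begin{tabular}{c|l|l|l|c}
$g$&graph&$r$&$N$&types\\\hline
6&$K[\lambda]$, $\lambda$ a partition of $6$, $\lambda\ne(6)$&$2,\dots,6$&$5,\dots,15$&10\\
 &$\Cyc(1,4,4,4)$&4&13&1\\\hline
7&$\Theta_6$, $\Theta_8$, $\Cyc(3,3,3)$&2, 2, 3&6, 8, 9&3\\
 &$K_4$ with the edges of a $4$-cycle doubled&4&10&1\\
 &octahedron&6&12&1\\\hline
8&$\Theta_1$, $\Theta_6$&2, 2&1, 6&2\\
 &$\Theta_1\vee\Theta_6$&3&7&2\\\hline
9&$\Theta_2$, $\Theta_2\vee\Theta_2$, $\Theta_2\vee\Theta_2\vee\Theta_2$&2, 3, 4&2, 4, 6&3\\
 &$\Theta(2,2,1,1)$, $\Theta(2,2,2,1)$, $\Theta(2,2,2,2)$&4, 5, 6&6, 7, 8&3\\
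 &$K_4$ with the edges of a $4$-cycle bisected&8&10&1\\
 &$K_4$ with all edges bisected&10&12&1\\\hline
10&$\triangle$, $\triangle\vee\triangle$&3, 5&3, 6&2\\
 &$\Theta_3$, $\Theta(1,3,3)$, $\Theta(3,3,3)$&2, 6, 8&3, 7, 9&3\\\hline
12&$\Theta_1$&2&1&1
\end{tabular}
\end{center}

Each graph has $r$ vertices and $N$ edges. In $K[\lambda]$ the vertices $i$ and $j$ are joined by $\lambda_i\lambda_j$ edges. The graph $\Cyc(m_1,\dots,m_k)$ is a $k$-cycle with edge multiplicities $m_i$, and $\triangle=\Cyc(1,1,1)$. In $\Theta(a_1,\dots,a_k)$ two vertices are joined by paths of lengths $a_i$, and $\Theta_k=\Theta(1,\dots,1)$ has $k$ edges. The sign $\vee$ means union at a vertex. The type is determined by $g$ and the graph, except for $\Theta_1\vee\Theta_6$. The intersection forms are determined in \S\ref{s-proof}.

\begin{corollary}
A $G$-Fano threefold of the main series of genus $6,7,8,9,10,12$ has $\rk\Cl(X)\le6,6,3,10,8,2$, respectively. All these bounds are attained.
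\end{corollary}

\begin{remark}
We do not treat $g\le5$. Our starting point, Lemma \ref{balanced}, gives no condition for complete intersections, and every terminal sextic double solid is $G$-Fano for its covering involution. The types are realized in the algebraic case; we do not decide which are realized by automorphisms. We prove that a type forms a single deformation family only for the nine maximal types of \S\ref{s-ex}.
\end{remark}

Section \ref{s-ex} contains nine examples, whose partial smoothings give all $34$ types. In \S\ref{s-act} and \S\ref{s-bonds} we use the second Chern class to show that the image of $\nu$ is a regular lattice in the sense of matroid theory. The classification is proved in \S\ref{s-proof}, and existence in \S\ref{s-exist}. The use of smoothings goes back to \cite{P2,P4}. We do not use the main theorems of \cite{P3,P4}. The argument for $g=6$ resembles the use of binary codes for nodal surfaces and double solids \cite{End,Cat}.

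\smallskip\noindent\textbf{Notation.}
By the Lefschetz principle we work over $\CC$, keeping only the action of $G$ on $\Cl(X)$. This action has finite image. We write $d=H^3$ and $\deg D=(H,D)$. Further, $Q$ is the smooth quadric, $V_a$ is a smooth del Pezzo threefold of degree $a$, and $X_a$ is a smooth threefold of the main series of degree $a$. We put $h=h^{1,2}(X_d)$. Thus $h=10,7,5,3,2,0$ for $g=6,7,8,9,10,12$ \cite[\S12.2]{IP}.

\section{Examples and remarks}\label{s-ex}

In each example $V$ is the blowup of a threefold $Y$ along a nodal curve $B$. The curve lies in the smooth locus of $Y$ and has smooth rational components $B_j$. We denote by $E_j$ the divisor over $B_j$ and by $M$ the hyperplane class.

We check that $H=-K_V$ is nef and vanishes on only finitely many curves, which we call \emph{secants}. In all cases $H^3=2g-2>0$, so the anticanonical model $X$ of $V$ is a terminal Gorenstein Fano threefold. Resolving the node of $Y$, if there is one, and blowing up the $B_j$ one at a time gives a smooth $\QQ$-factorialization of $X$ with $h^{1,2}=0$.

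\begin{case}\textbf{Curves on del Pezzo surfaces.}
Suppose that $B$ lies on a smooth surface $\Sigma$ in the smooth locus of $Y$. Suppose that $T=-K_Y-\Sigma$ is nef and vanishes on finitely many curves, and that $H|_\Sigma=-K_Y|_\Sigma-B$ is nef and big. On $V$ the class $H$ is the sum of $T$ and the proper transform of $\Sigma$, so it has the required properties. Below, $l$ and $e_i$ are the standard classes on $\Sigma$.

\smallskip
$1^\circ$ ($g=12$). Let $\Sigma\subset Y=\PP^3$ be a cubic surface. Let $B=R$ be a general rational quintic of class $8l-3(e_1+\dots+e_4)-4e_5-3e_6$. Then $H|_\Sigma=4l-e_1-\dots-e_4-e_6$. The only secant is $e_5$.

\smallskip
$2^\circ$ ($g=7$). Add to $R$ the lines $l-e_1-e_2$ and $l-e_3-e_4$. Then $H|_\Sigma=2l-e_6$. The secants are $e_1,\dots,e_5$.

\smallskip
$3^\circ$ ($g=7$). Let $\Sigma\subset Y=Q$ be a quartic del Pezzo surface, viewed as $\PP^1\times\PP^1$ blown up in four points. Let $B$ consist of the lines $(1,0)-e_1$, $(0,1)-e_2$, $(1,0)-e_3$, $(0,1)-e_4$ and a general rational quartic $R$ of class $(3,3)-2\sum e_i$. Then $H|_\Sigma=(1,1)$. The secants are $e_1,\dots,e_4$.

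\smallskip
$4^\circ$ ($g=10$). Let $\Sigma$ be a quartic del Pezzo surface, and let $Y$ be the quadric cone swept out by the planes of the conics in $|l-e_4|$. Let $B$ be the hexagon of lines $l-e_i-e_4$, $l-e_i-e_5$, $i\le3$. Then $H|_\Sigma=3l-e_1-e_2-e_3$. The secants are $e_4$ and $e_5$.

\smallskip
$5^\circ$ ($g=9$). Let $Y$ be the blowup of $\PP^3$ in three general points of a smooth quadric, with exceptional planes $P_i$. Let $\Sigma$ be the proper transform of the quadric, and $B$ that of its six lines through the points. Then $T=-K_Y/2$ and $H|_\Sigma=(1,1)$. The secants are the three curves $P_i\cap\Sigma$ and the three lines joining the points.
\end{case}

\begin{case}\textbf{Genus $6$.}
$6^\circ$. In $4^\circ$, replace the hexagon by three general conics of classes $2l-e_i-e_j-e_4-e_5$, $i<j\le3$. They meet pairwise in one point. The quadrics through them cut out a pencil on $Y$ with residual base locus $e_4\cup e_5$. The plane through general points of the three conics cuts out a fourth conic. It misses the vertex, $e_4$ and $e_5$, because the first three conics span $\PP^4$.

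Quadruples of conics on $Y$ meeting pairwise in distinct points form an irreducible family. So in a general quadruple $B$ every triple has the above properties. This gives eight secant lines. For each $j$ we have $H=F_j+F_j'$, with pencils $F_j=M-E_j$ and $F_j'=2M-\sum_{i\ne j}E_i$. Any other curve $C$ with $M\cdot C>0$ is non-negative on all these pencils. Since $\sum F_j=H+M$, it satisfies $H\cdot C>0$.

\smallskip
$7^\circ$. The projections from three skew lines $L_i\subset\PP^3$ define a birational map to $Y=(\PP^1)^3$. It contracts the quadric through the $L_i$ onto a curve $\Delta$ of tridegree $(1,1,1)$. Let $B$ be the image of a general twisted cubic $R$. It has tridegree $(3,3,3)$ and meets $\Delta$ in six points. The quadrics through $R$ give a net in $|H|$. Its base locus contains $\Delta$ and lies in the union of $\Delta$ and six fibers over $B$. Hence $H$ is nef. The secants are $\Delta$ and the twelve chords of $R$ that meet two of the $L_i$. We denote by $F_i$ the fibers of the three projections of $Y$.
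\end{case}

\begin{case}\textbf{Genus $8$.}
Let $Y\subset\PP^6$ be a quintic del Pezzo threefold, and let $B$ be a connected sextic that spans $\PP^6$ and contains no conic. The ideal of $B$ is generated by quadrics with linear syzygies. So $|H|$ is free, and the fibers of the corresponding morphism are linear spaces as schemes. The non-trivial fibers are therefore the secant lines of $B$ that lie in $Y$.

\smallskip
$8^\circ$. Take skew lines $\lambda_1,\lambda_2\subset\PP^4$ and a line $p$ meeting both. Let $Y$ be a general linear section of $\operatorname{Gr}(2,5)$ through the point $p$. The lines meeting $\lambda_j$ form a twisted cubic $B_j\subset Y$, cut out by its span. The two spans meet only at $p$. Moving $\lambda_2$, we make $B_2$ pass through a general point and have a general tangent at $p$. Then $B=B_1\cup B_2$ has finitely many secants, and each meets $B_1$ and $B_2$ once, away from $p$.

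\smallskip
$9^\circ$. Let $Y$ have one node. One small resolution of $Y$ is a quadric bundle with fiber $F$, and on the other $|M-F|$ defines a $\PP^1$-bundle over $\PP^2$ \cite[\S5]{P1}. To a general fiber of the $\PP^1$-bundle attach a twisted cubic in one quadric and a conic in another. This tree of free curves spans $\PP^6$. Let $B$ be a general smoothing of it. Since $F\cdot B=1$, no secant lies in a quadric. So the secants are fibers of the $\PP^1$-bundle that miss the node. They are finite in number, because $B$ maps birationally onto a plane quintic.
\end{case}

\section{Action on the class group}\label{s-act}

From now on $X$ is of the main series and $g\ge6$. We use the following theorem in the form stated in \cite[Theorems 4.1, 4.2]{P4}. The last sentence is \cite[Main Theorem]{Min}.

\begin{theorem}[\cite{Nam,JR}]\label{smoothing}
Let $V\to X$ be a small projective birational morphism, with $V$ normal. Then $V$ deforms to a smooth weak Fano threefold whose anticanonical morphism contracts no divisor. This deformation preserves the Picard group. The Kuranishi space of $V$ is smooth.
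\end{theorem}

Such a $V$ has hypersurface singularities. Hence it has a virtual tangent bundle and Chern classes $c_i(V)$, and its Chern numbers are deformation invariant. In particular, $c_2(X)\cdot D$ is an integer for every \emph{Weil} divisor $D$, and $c_2(X)\cdot H=24$. We call $X$ \emph{balanced} if
\[
c_2(X)\cdot D=\tfrac{24}{d}\deg D\qquad\text{for all }D\in\Cl(X).
\]

\begin{lemma}\label{balanced}
A $G$-Fano threefold is balanced. In particular, $d$ divides $24\deg D$ for all $D\in\Cl(X)$.
\end{lemma}
\begin{proof}
Both sides are $G$-invariant linear forms. They agree on $H$, which spans the invariants.
\end{proof}

\begin{case}\label{virtual}
We recall a standard construction \cite{Reid,Fri,BKL}. Let $\hat X\to X$ be a $\QQ$-factorialization and let $U$ be a small neighborhood of a singular point of $X$. A general hyperplane section through the point is Du Val, and its preimage is a crepant partial resolution. So $\hat U\to U$ is induced by a disc in the deformation space $\mathfrak h/W'$ of this partial resolution, where $W'$ is a parabolic subgroup of the Weyl group.

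Perturb the disc so that it becomes transversal to the discriminant. This deforms $\hat U\to U$ into a small resolution $\hat U_s\to U_s$ of a nodal threefold. Let $C_1,\dots,C_N$ be the exceptional curves obtained from all singular points. Line bundles extend to the deformation, so $\nu_i(D)=D\cdot C_i$ is defined.

The classes of the $C_i$ come from the positive roots outside the root system of $W'$. Each exceptional curve of $\hat X$ corresponds to a simple root, so it contributes at least one $C_i$ in its own class. Hence $\ker\nu=\Pic(X)$, and no $\nu_i$ is zero. We identify
\[
\Lambda:=\Cl(X)/\ZZ H
\]
with its image in $\ZZ^N$. For $x\in\Lambda$ put $\sigma(x)=\sum|\nu_i(x)|$. The \emph{size} $n(x)$ is the number of non-zero coordinates of $x$.
\end{case}

Let $X^D=\operatorname{Proj}_X\bigoplus_{k\ge0}\mathcal O_X(kD)$. This is the small partial resolution on which $D$ is relatively ample. It depends only on the class of $D$ in $\Lambda$.

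\begin{proposition}\label{chern}
For every $D\in\Cl(X)$,
\begin{align}
\sigma(D)&=c_2(X)\cdot D-c_2(X^D)\cdot D,\label{e-c2}\\
2n(D)&=c_3(X^D)-c_3(X),\label{e-c3}\\
\textstyle\sum|\nu_i(D)|^3&=(D^3)_{X^D}-(D^3)_{X^{-D}}.\label{e-cube}
\end{align}
\end{proposition}
\begin{proof}
In each formula the two threefolds agree outside the neighborhoods $U$. So the right side is a sum of localized Chern numbers, one for each singular point. The model $X^D$ is obtained from $\hat X$ by flops and a small contraction, and these extend to deformations \cite[11.4, 11.10]{KM}. Thus the local numbers can be computed on $U_s$.

There $X^D$ resolves exactly the nodes with $\nu_i(D)\ne0$, and $D$ has degree $|\nu_i(D)|$ on the exceptional curve. For a small resolution $\pi$ of a node with exceptional curve $C$, the sequence $0\to\pi^*\Omega\to\Omega\to\omega_C\to0$ shows that $c_2$ drops by $[C]$. The number $c_3$ is the Euler number of a smoothing, so it grows by $2$. Finally, \eqref{e-cube} is the usual formula for an Atiyah flop.
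\end{proof}

If $V$ is a smoothing of $X^D$, then \eqref{e-c3} gives
\begin{equation}\label{e-n}
n(D)=h+\rho(V)-1-h^{1,2}(V),\qquad\text{so}\qquad N-\rk\Lambda\le h .
\end{equation}

The degree induces a homomorphism $\deg\colon\Lambda\to\ZZ/d$. The formula $q(D)=(\deg D)^2/d-(D,D)$ defines a quadratic form on $\Lambda$, with bilinear form $\langle\,,\rangle$. The data $\Lambda\subset\ZZ^N$, $\deg$ and $q$ are equivalent to the type.

\begin{lemma}\label{noroots}
If $x\in\Lambda$ is non-zero and $\deg x=0$, then $q(x)\ge4$.
\end{lemma}
\begin{proof}
By Theorem \ref{smoothing} we may assume that $\hat X$ is smooth. The system $|H|$ is very ample on $X$ \cite[Theorem 2.2]{P3}. A general member $S$ is a K3 surface, and $\Pic(\hat X)\to\Pic(S)$ is a primitive embedding \cite[\S6]{CHNP}. The orthogonal complement of an ample class in $\Pic(S)$ is even, negative definite, and has no $(-2)$-classes.
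\end{proof}

A \emph{bond} is a primitive non-zero element of $\Lambda$ with minimal support.

\begin{lemma}\label{sum}
If $X$ is $G$-Fano, then $G$ permutes the bonds of any given size and degree, and every orbit has sum zero.
\end{lemma}
\begin{proof}
By Proposition \ref{chern}, $\sigma$ and $n$ are $G$-invariant. The bonds are the primitive vectors on the edges of the cones of linearity of $\sigma$. Finally, $\Lambda^G=0$.
\end{proof}

\section{Partial resolutions of Picard number two}\label{s-bonds}

If $x$ is a bond, then $\Pic(X^x)/\ZZ H=\ZZ x$. Let $V$ be a smoothing of $X^x$. The edge of its nef cone on the side of $x$ defines a Mori contraction $f_x\colon V\to Z$. We write $\mathrm{dP}_m$ for a del Pezzo fibration of degree $m$, $\mathrm{cb}_e$ for a conic bundle with discriminant of degree $e$, and $Z(k,p)$ for the blowup of a curve of degree $k$ and genus $p$. The words \emph{quadric} and \emph{plane} denote the contraction of a divisor of degree $2$ or $1$ to a point.

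\begin{proposition}\label{bonds}
Let $X$ be balanced and let $x$ be a bond. Then all coordinates of $x$ are $0$ or $\pm1$. Up to sign, $x$ appears in Table~2.
\end{proposition}

\begin{center}\small
\textsc{Table 2}\\[4pt]
\begin{tabular}{c|ccc|ll}
$d$&$n(x)$&$\deg x$&$d\,q(x)$&$f_x$&$f_{-x}$\\\hline
10&5&5&25&$\mathrm{dP}_5$&same\\
&8&0&40&$Q(8,3)$&same\\
&9&5&45&$X_{18}(3,0)$&same\\\hline
12&3&5&25&$\mathrm{dP}_5$&$\mathrm{cb}_5$\\
&4&2&28&quadric&$Q(8,4)$\\
&5&1&25&plane&$V_4(5,1)$\\
&5&3&33&$X_{16}(1,0)$&$\PP^3(7,3)$\\
&6&4&40&$X_{18}(2,0)$&$\mathrm{cb}_4$\\
&6&6&36&$\mathrm{dP}_6$&same\\
&7&1&49&$V_5(7,1)$&$Q(7,1)$\\
&8&6&60&$X_{22}(4,0)$&same\\\hline
14&1&7&21&$\mathrm{cb}_5$&same\\
&6&0&56&$V_5(6,0)$&same\\\hline
16&2&8&32&$\mathrm{cb}_4$&same\\
&3&2&36&quadric&$V_5(6,1)$\\
&3&6&36&$\mathrm{dP}_6$&$\PP^3(6,1)$\\
&4&4&48&$X_{22}(2,0)$&$Q(6,0)$\\\hline
18&2&6&36&$\mathrm{dP}_6$&$Q(6,1)$\\
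&3&3&45&$X_{22}(1,0)$&$V_5(5,0)$\\
&3&9&45&$\mathrm{cb}_3$&same\\\hline
22&1&11&33&$\PP^3(5,0)$&same
\end{tabular}
\end{center}

Weak Fano threefolds of Picard number two are studied in \cite{Tak,JPR,CM}. In the balanced case a short direct computation suffices.

\begin{proof}
Let $M$ be the pull-back of the ample generator of $\Pic(Z)$, let $m=\deg M$, and let $\mu$ be the length of $f_x$. Then $M\equiv\mu x$ modulo $H$. By \eqref{e-c2} and \eqref{e-n},
\[
\mu\,\sigma(x)=24m/d-c_2(V)\cdot M,\qquad 1\le n(x)=h+1-h^{1,2}(V)\le\sigma(x).
\]
We go through Mori's list of contractions \cite[\S1.4]{IP}.

For $\mathrm{dP}_m$ we have $c_2\cdot M=12-m$, $(M,M)=0$ and $m\ne7$. For $\mathrm{cb}_e$ we have $e\ne1,2$ and
\[
m=12-e,\quad c_2\cdot M=6+e,\quad (M,M)=2,\quad h^{1,2}=e(e-3)/2 .
\]
Here $\mu=1$ except for $\mathrm{cb}_0$, $\mathrm{dP}_8$ and $\mathrm{dP}_9$. In these cases one of $(M\pm H)/\mu$ lies in the even lattice $\Pic(V)$. Together with $d\mid24m$, this leaves only $\mathrm{dP}_8$ with $d=16$ and $\mathrm{dP}_9$ with $d=18$.

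For $Z(k,p)$, with $Z$ of index $\iota$ and $a=M^3$, we have $\mu=1$ and
\begin{gather*}
d=\iota^3a-2\iota k+2p-2,\qquad m=\iota^2a-k,\qquad (M,M)=\iota a,\\
c_2\cdot M=24/\iota+k,\qquad h^{1,2}(V)=h^{1,2}(Z)+p .
\end{gather*}
Recall that $h^{1,2}(V_a)=21,10,5,2,0$ for $a=1,\dots,5$.

If a divisor $E$ is contracted to a point, then $(E,E)=-2$ and $(\deg E,\,c_2\cdot E)$ is $(4,0)$, $(2,0)$ or $(1,-3)$. In the first case $d=12$ or $16$, so $Z$ is a smooth Fano threefold of degree $20$ or $24$ with $\rho(Z)=1$. It must be a cubic. Then $H$ is divisible by $2$, a contradiction. In the second case $d=12$ or $16$, and in the third $d=12$. The cubes of $H+E$, respectively $2H+E$, are then $14$, $18$ and $100$. These numbers are cube-free, so these classes equal $M$, and $E\equiv x$.

Solving the above conditions gives the triples $(\sigma,\deg,d\,q)$ of Table~2, their counterparts for $-x$, and the following further triples:
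\begin{center}\small
\begin{tabular}{c|l}
$d=12$&$\mathrm{cb}_3$: $(9,9,57)$;\quad $\PP^3(8,7)$: $(2,8,16)$;\\
&$Q(9,7)$: $(1,9,9)$;\quad $V_3(3,1)$: $(3,9,9)$\\
$d=16$&$\mathrm{dP}_8$: $(4,12,16)$;\quad $V_4(4,1)$: $(2,12,16)$\\
$d=18$&$\mathrm{dP}_9$: $(3,15,9)$ and $(3,9,9)$.
\end{tabular}
\end{center}
Since $-x$ is also a bond, $(\sigma,-\deg,d\,q)$ must be a solution too. This removes all the further triples but the last. That one has $q(2x)=2$, contrary to Lemma \ref{noroots}.

It remains to show that $n(x)=\sigma(x)$. If $f_x$ or $f_{-x}$ is a conic bundle or the blowup of a curve, this follows from the formula for $n(x)$. In the two remaining rows $H=F+F'$, where $F$ and $F'$ are the fibers of $f_x$ and $f_{-x}$. Then $F^3=0$ on $X^x$, and $F^3=(H-F')^3=-d/2$ on $X^{-x}$. By \eqref{e-cube}, $\sum|\nu_i(x)|^3=d/2=\sigma(x)$.
\end{proof}

\begin{case}\label{regular}
Thus $\Lambda\subset\ZZ^N$ is a regular chain group. We use the following standard facts \cite{Oxl}.
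\begin{enumerate}
\item Every element of $\Lambda$ is a sum of bonds without cancellation in any coordinate.
\item The reduction $\mathcal C\subset\FF_2^N$ of $\Lambda$ is a code of dimension $r-1$. Its minimal words are the supports of the bonds. It determines $\Lambda$ up to sign changes of the coordinates.
\item The forms $\nu_i$ define a regular matroid. So do the images $v_i\in\ZZ^N/\Lambda$ of the basis vectors $e_i$. A simple regular matroid of rank $k$ has at most $k(k+1)/2$ elements (Heller's bound).
\end{enumerate}
A \emph{face} is a sublattice of $\Lambda$ defined by the vanishing of some coordinates. Its \emph{length} is the number of coordinates that do not vanish on it. By \eqref{e-n}, a face of rank $k$ has length at most $h+k$. Up to sign, a face of rank $2$ has either two bonds with disjoint supports, or three bonds with sum zero. In the second case their sizes add up to twice the length.
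\end{case}

\begin{lemma}\label{five}
Let $X$ be balanced of genus $6$. If $x$ is a bond of size $5$, then its lift $F$ of degree $5$ is a free pencil on $X^x$. Two bonds of size $5$ never have disjoint supports.
\end{lemma}
\begin{proof}
By semicontinuity $h^0(F)\ge2$. All degrees are divisible by $5$, so $|F|$ has no fixed component. Since $(F,F)=0$, two general members meet only in $H$-trivial curves. But $F$ is positive on such curves and $F^3=0$, so the members are disjoint.

Let $y$ be a bond of size $5$ disjoint from $x$, and let $F_\pm$ be the lifts of $\pm y$ of degree $5$. The model $X^{x\pm y}$ dominates both $X^x$ and $X^{\pm y}$. On it, a general $F$ is smooth and $(F_\pm|_F)^2=0$. So $(F,F_\pm)=-K_F\cdot F_\pm$ is even. This contradicts $F_++F_-=H$.
\end{proof}

\section{Proof of the classification}\label{s-proof}

By \cite{P1,P2} we may assume that $X$ is of the main series. It is balanced by Lemma \ref{balanced}. An \emph{$n$-bond} is a bond of size $n$. For the $2$-connected graphs found below, the values of $q$ on bonds determine $q$ by polarization. So we discuss $q$ only for the other graphs.

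\begin{case}\textbf{Genus $12$ and $8$.}
A $1$-bond has degree $d/2$ and $q=3/2$. Two independent $1$-bonds $y,y'$ would give $q(y+y')+q(y-y')=6$, contrary to Lemma \ref{noroots}. This settles $g=12$.

Let $g=8$. A face of rank $2$ has length at most $7$, so its bonds cannot all have size $6$. Hence, up to sign, there is at most one $6$-bond $x$ and at most one $1$-bond $y$. Suppose both exist. Then $\langle x,y\rangle$ is an integer, because $\deg x=0$. Also $q(x\pm2y)=10\pm4\langle x,y\rangle\ge4$. After a change of sign, $\langle x,y\rangle=0$ or $1$. These are the two types with graph $\Theta_1\vee\Theta_6$.
\end{case}

\begin{case}\label{g10}\textbf{Genus $10$.}
The $v_i$ are non-zero and span a lattice of rank at most $2$. After sign changes they take at most three values, with sum zero. Let $N_1,N_2,N_3$ be the multiplicities of these values. If $v_i=v_j$ with $i\ne j$, then $e_i-e_j$ has degree $\pm6$ in $\ZZ/18$. So $N_a\le3$.

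The $2$-bonds of degree $6$ sum to zero by Lemma \ref{sum}, so $N_a\ne2$. If some $N_a$ is $0$, then none is $1$, since no $\nu_i$ vanishes. For $(1,1,3)$ there are exactly two $3$-bonds of degree $3$, and their sum is not zero. There remain
\[
(3,0,0),\quad(3,3,0),\quad(1,1,1),\quad(1,3,3),\quad(3,3,3).
\]
For $(1,1,1)$ the degree is $9$ by Lemma \ref{sum}. In the other cases $\deg$ is unique up to renumbering.

For $(3,3,0)$, let $x$ and $y$ be bonds of degree $6$ in different triangles. Lemma \ref{noroots} applied to $x-y$ gives $\langle x,y\rangle\le0$. The three choices of $y$ sum to zero, so the two triangles are orthogonal.
\end{case}

\begin{case}\label{g9}\textbf{Genus $9$.}
The $v_i$ are non-zero and span a lattice of rank at most $3$. So $\Lambda$ is the lattice of cycles of a graph $\Delta$ with four vertices and no loops. All $2$-bonds have degree $8$, so $\Delta$ has no triple edge. Independent $2$-bonds $x,y$ are orthogonal, by Lemma \ref{noroots} applied to $x\pm y$.

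If $\Delta$ is a forest with all edges doubled, we get the unions of copies of $\Theta_2$. Suppose that $\Delta$ is a $4$-cycle with $j$ doubled edges. The bonds of degree $4$ sum to zero only if $j\ge2$. This gives the next three types of the table.

Otherwise $\Delta$ has triangles. Orient each triangle $T_u$ of the underlying simple graph so that its lifts have degree $2$ modulo $8$. Let $a_u$ be the number of its doubled edges. Lemma \ref{sum} gives $\sum2^{a_u}T_u=0$. So all four triangles are present, $\sum T_u=0$, and $a_u=a$ does not depend on $u$. The dual graph is $K_4$ with the edges of an $a$-regular subgraph bisected.

Choose one edge from each doubled pair. This lifts the $T_u$ to bonds $A_u$ with sum zero. Their degrees are $2$ or $10$, so an odd number of them have degree $10$. If $a=0$, the bonds of degree $2$ do not sum to zero. If $a=1$, some doubled edge lies in two triangles with $\deg A_u\ne\deg A_v$. Each copy of that edge then lies in exactly one bond of degree $2$, again contrary to Lemma \ref{sum}. So $a=2$ or $3$. Exchanging the two copies of an edge changes two of the degrees by $8$, so $\deg$ is unique up to renumbering.
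\end{case}

\begin{case}\textbf{Genus $7$.}
Put $w=7\deg\colon\Lambda\to\ZZ/12$, and let $|w|\le6$ be the distance from $w$ to $0$. By Table~2, a bond has $w\ne0$, and its size is as follows:
\[
\begin{array}{c|cccccc}
|w|&1&2&3&4&5&6\\\hline
n&3&4&5&6&5\text{ or }7&6\text{ or }8
\end{array}
\]
Let $w_0$ be the least value of $|w|$ on bonds.

\smallskip\emph{Case $w_0\ge3$.}
If $r=2$, then $w=6$ by Lemma \ref{sum}, and we get $\Theta_6$ and $\Theta_8$. A face of rank $2$ has length at most $9$, so it has three bonds with sum zero. Up to sign, their values of $w$ are $(3,3,6)$, $(3,4,5)$ or $(4,4,4)$. If $r=3$, Lemma \ref{sum} leaves the last possibility, which is $\Cyc(3,3,3)$.

Consider a face of rank $3$. Its coordinates form a proper subset of the Fano plane, with multiplicities. All its faces of rank $2$ have three bonds. So this subset consists of four points in general position or of six points. Accordingly the graph is a $4$-cycle or $K_4$, with multiple edges.

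For a $4$-cycle with multiplicities $m_i$, the bonds have size $m_i+m_j$ and $w=t_i-t_j$, for some $t_i\in\ZZ/12$. We may assume that $(t_i)=(0,3,6,9)$. Then $m_1+m_2=m_3+m_4=5$, while $m_1+m_3\ge6$ and $m_2+m_4\ge6$. This is impossible.

For $K_4$, let $w_1,\dots,w_4\in[3,9]$ be the values on the vertices. Up to sign, their sum is $12$ or $24$. Suppose it is $24$. Of any two complementary pairs, one has sum at most $9$. Changing the sign if necessary, we may assume that these three pairs lie in $\{1,2,3\}$. Then $w_4\ge11$, a contradiction. So all $w_i$ equal $3$. The sizes of the bonds now force the multiplicities $1,2,2$ on the pairs of opposite edges. This is the type with $r=4$, and its length is $10$.

A face of rank $4$ has length at most $11$, and all its faces of rank $3$ have length $10$. So it has $11$ pairwise non-proportional coordinates. This contradicts Heller's bound.

\smallskip\emph{Case $w_0\le2$.}
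The least size of a bond is $s=w_0+2$. By \ref{regular}(1), every non-zero element with $\sigma<2s$ is a bond. Let $y_1,\dots,y_k$ be the bonds with $w=w_0$, and let $U$ be the union of their supports.

For $i\ne j$ the element $y_i-y_j$ has $w=0$ and is not a bond. So $y_i$ and $y_j$ agree in no non-zero coordinate. Since $\sum y_j=0$, each element of $U$ lies in exactly two supports, with opposite signs. Two supports share at most one element, for otherwise $y_i+y_j$ would be a bond with $w=2w_0$ and size at most $2w_0$. Thus the $y_j$ are the stars of the vertices of a simple $s$-regular graph with edge set $U$. Moreover, $12$ divides $kw_0$.

Suppose that $w_0=1$. Heller's bound for the $v_i$ gives $3k/2\le28$, so $k=12$. Every $G$-orbit has cardinality divisible by $12$, so the graph is vertex-transitive. It has no cycle of length $3$ or $4$, since the sum of the corresponding $y_j$ would be a bond too small for its value of $w$. Hence each vertex has six vertices at distance $2$ and two vertices farther away. There are $3$ or $4$ edges among those six, so the vertex lies on $3$ or $4$ pentagons. But neither $12\cdot3$ nor $12\cdot4$ is divisible by $5$, a contradiction.

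So $w_0=2$. For distinct $e,f\in U$, the sum $v_e+v_f$ is non-zero in $\FF_2^N/\mathcal C$, a space of dimension at most $7$. Two such sums coincide only if the four edges form a star. So $\binom{2k}2-3k\le127$. Hence $k=6$, and the graph is the octahedron.

Every set of edges of the octahedron is congruent modulo cuts to a set of at most four edges. Indeed, its class is given by an even set of triangles, and these can be paired off along a Hamiltonian cycle of the dual cube. It follows that the words of $\mathcal C$ supported on $U$ are the cuts. So the $v_e$, $e\in U$, span a space of dimension $7$, which is all of $\FF_2^N/\mathcal C$.

Suppose there is a coordinate $i\notin U$. Then some bond $z$ is supported on $i$ and exactly four edges. No bond with $w=3$ meets $U$, because subtracting a suitable $y_j$ would give $w=1$ and $\sigma\le7$. So we may assume that $w(z)=5$.

At least two vertices $j$ lie on two or more edges of $z$. For such $j$ the signs of $z$ and $y_j$ cannot agree on one edge and differ on another, since $z+y_j$ would be a bond with a coordinate $\pm2$. They cannot agree on two edges, since $z-y_j$ would be a bond with $w=3$ meeting $U$. So they differ on at least two edges. For two such vertices $j,j'$, the element $z+y_j+y_{j'}$ has $\sigma\le5$ and $w=-3$. It is a bond meeting $U$, a contradiction. Hence $N=12$.
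\end{case}

\begin{case}\label{g6}\textbf{Genus $6$.}
Let $k=\dim\mathcal C$, so that $N\le10+k$. By Table~2 and Lemma \ref{five}, the non-zero weights up to $16$ lie in $\{5,8,9,13,14,16\}$. Weight $14$ does not occur. Indeed, the face supported on such a word would have rank at least $4$, so the word would split into two non-zero even words.

Let $k\le5$. Then all non-zero words of the even subcode $\mathcal C_0$ have weight $8$. So $\mathcal C_0$ is a replicated simplex code of some dimension $j\le4$, and its support has $16-2^{4-j}$ elements. Recall that the average weight in $\mathcal C$ is $N/2$.

For $k=1$ the weight is $5$, $8$ or $9$. For $k=2$ the weights are $(5,5,8)$, $(5,8,9)$ or $(8,8,8)$. For $k=3$ we have $j=2$ and $N=12$ or $13$. The odd weights are then $(5,5,5,9)$, $(5,5,9,9)$ or $(5,5,5,13)$. In each case the weights determine the code. We obtain the graphs $K[\lambda]$ with at most four vertices and, in the last case, $\Cyc(1,4,4,4)$.

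For $k=4$ or $5$ we have $j=k-1$ and $N=10+k$. Weight $13$ does not occur: some word of $\mathcal C_0$ would contain exactly one of the remaining coordinates, and the sum would have weight $7$. Averaging shows that there are four, respectively six, words of weight $5$. Any two of them share exactly one coordinate. No three share the same coordinate, since their sum would have weight $13$. So they are stars of vertices of $K[1,1,1,1,2]$, respectively of $K_6$, and they span $\mathcal C$.

Finally, a face of rank $6$ has length at most $16$. Its even subcode has dimension at least $5$, so it contains a word of weight $16$. The face also contains a word of weight $5$, by the case $k=5$. The sum has weight $11$, which is impossible. This completes the classification.\qed
\end{case}

\section{Existence}\label{s-exist}

\begin{lemma}\label{models}
The threefolds $1^\circ$--$9^\circ$ are balanced and of the main series. Their types are those of Table~1 with graphs, in order,
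\begin{gather*}
\Theta_1,\quad K_4\text{ with a doubled $4$-cycle},\quad\text{the octahedron},\quad\Theta(3,3,3),\\
K_4\text{ with all edges bisected},\quad K_6,\quad\Cyc(1,4,4,4),
\end{gather*}
and the two types with graph $\Theta_1\vee\Theta_6$.
\end{lemma}
\begin{proof}
The exceptional curves of $\hat X\to X$ are the secants and the curves over the nodes of $Y$ and $B$. In $8^\circ$ and $9^\circ$ secants exist, because no smooth Fano threefold has $\rho=2$, degree $14$ and $h^{1,2}=0$ \cite[\S12.3]{IP}. In each example the classes trivial on all these curves are the multiples of $H$. So $X$ is of the main series.

By \eqref{e-n}, $N=1,10,12,9,12,15,13,7,7$. In $1^\circ$--$7^\circ$ this is the number of exceptional curves, so they give all the $\nu_i$. In $8^\circ$ and $9^\circ$ each secant is a reduced fiber. It therefore has coefficient $1$ in the highest root and contributes only curves $C_i$ in its own class. There are six of these in total.

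Let $Z$ be the sum of the $C_i$ that come from secants. By \eqref{e-c2} and the blowup formula, for $D\in\Cl(Y)$,
\[
c_2(X)\cdot D=c_2(Y)\cdot D+D\cdot B+D\cdot Z,\qquad c_2(X)\cdot E_j=-K_Y\cdot B_j+E_j\cdot Z .
\]
We list $(\deg,c_2)$ for classes that span $\Cl(X)\otimes\QQ$ together with $H$. Here $\Pi$ is a plane on the cone.
\begin{center}\small
\begin{tabular}{l|l}
$1^\circ$&$E_R$: $(22,24)$\\
$2^\circ$&divisors over the lines: $(3,6)$;\quad $E_R$: $(18,36)$\\
$3^\circ$&divisors over the lines: $(2,4)$;\quad $E_R$: $(10,20)$\\
$4^\circ$&$E_j$: $(3,4)$;\quad $\Pi$: $(6,8)$\\
$5^\circ$&$E_j$ and $P_i$: $(2,3)$\\
$6^\circ$, $7^\circ$&$E_j$ and $\Pi$, respectively $F_i$: $(5,12)$\\
$8^\circ$, $9^\circ$&$E_j$, respectively $F$ and $M-F$: $(7,12)$
\end{tabular}
\end{center}
So $X$ is balanced.

In $1^\circ$, $4^\circ$, $5^\circ$ and $6^\circ$ the value of $N$ determines the type, by the parts of \S\ref{s-proof} that do not use $G$. In $5^\circ$ one also uses that $4$-bonds have degree $\pm4$, which makes the $\deg A_u$ congruent modulo $8$.

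In $2^\circ$ and $3^\circ$ write $D=aM-b_0E_R-\sum b_jE_j$, and put $u=a-3b_0$, respectively $u=a-2b_0$. The $\nu_i(D)$ are the differences of the numbers $u,b_0,b_j$ along the edges of the stated graph. All vertices have the same value of $\deg$. In $7^\circ$ the coordinates of $\sum a_iF_i-bE$ are $a_i-2b$, four times each, and $\sum a_i-6b$. Finally, $\langle M,M-E_1\rangle=0$ in $8^\circ$, and $\langle M,M-F\rangle=1$ in $9^\circ$.
\end{proof}

Fix one of the examples and let $L$ be its class group. A \emph{marking} of a threefold of the same type is an identification of its class group with $L$ that respects the type.

\begin{proposition}\label{irred}
The marked balanced threefolds of this type form one irreducible family.
\end{proposition}
\begin{proof}
By Theorem \ref{smoothing} it suffices to consider threefolds with smooth $\hat X$. Since $\rk L\le10$, the primitive embedding of $L$ into the K3 lattice is unique, and its complement contains a vector of square $2$ \cite[1.12.4, 1.14.4]{Nik}. So the moduli space of $L$-polarized K3 surfaces with $H$ ample is irreducible. Every component of the space of marked pairs $(\hat X,S)$, $S\in|H|$, dominates it. This is Beauville's theorem \cite{Bea}, in the form of \cite[\S6]{CHNP}. So it suffices to recover $X$ from a general marked $S$. On such a surface, as in the example, $M$ is free and the classes $E_j$ and $P_i$ are smooth rational curves.

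We leave $7^\circ$ aside for the moment. Then $M$ is a bond, and $f_M$ is the blowup of a curve on $\PP^3$, $Q$ or $V_5$. Let $\iota$ be the index of this threefold. By semicontinuity $h^0(X,M)\ge h^0(S,M)$. Also $h^0(X,M-H)=0$, since $\deg M\le d$. So $|M|$ has no base points on $S$, and $M$ is nef on $X^M$.

Let $X^M\to Y'$ be the corresponding birational contraction. The class $E=\iota M-H$ is effective by semicontinuity, and $M^2\cdot E=0$. So $E$ is exceptional, $h^0(E)=1$, and $-K_{Y'}=\iota M$. Every contracted divisor lies in $E$, because $H$ is nef and vanishes on finitely many curves. By \cite{Fuj}, $Y'$ is $\PP^3$, a quadric, or a quintic del Pezzo threefold. It is determined by the image of $S$. In the last case it is cut out by the quadrics that occur in the linear syzygies of $S$.

The system $|H|$ is contained in the system of anticanonical divisors of $Y'$ whose pull-back to $S$ contains $E|_S$. The latter has at most $1+h^0(S,H)$ sections, so the two coincide. It remains to determine the curve $E|_S$.

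In $1^\circ$, $8^\circ$ and $9^\circ$ it is the only member of its linear system. In $4^\circ$, $5^\circ$ and $6^\circ$, the class $E$ is a positive combination of the $E_j$ and $P_i$. These are bonds, and they are effective on $X$ by Table~2 and semicontinuity. So $E|_S$ is the same combination of rigid curves.

In $2^\circ$ and $3^\circ$ the classes $E_j$ of the lines are effective for the same reason. They are irreducible, since they have the least positive degree in $L$. The bond $M-E_j$ is of kind $\mathrm{dP}_6$, respectively $\mathrm{cb}_4$, so it has at least $2$, respectively $3$, sections. Hence $E_j$ is mapped into a line and is a component of $E$. The rest of $E|_S$ is the rigid curve $R$.

In $7^\circ$ the three pencils $F_i$ are free on a common model, by Lemma \ref{five}. They define a morphism to $Y'=(\PP^1)^3$, which is onto because it embeds the K3 surface $S$. Its degree is the intersection number of two conic classes on a quintic del Pezzo surface, so it is birational. Now argue as above with $E=2\sum F_i-H$, whose restriction to $S$ is rigid.
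\end{proof}

\begin{case}\textbf{End of the proof of Theorem \ref{main}.}
Let $W$ be the group of automorphisms of the type of one of the examples. Let $\Lambda'\subset\Lambda$ be a face, $W'\subset W$ its stabilizer, and $D\in\Lambda'$ a general element. Smooth $X^D$ and pass to the anticanonical model. By Theorem \ref{smoothing} and Proposition \ref{chern}, we obtain a balanced threefold whose type is given by $\Lambda'$.

The Kuranishi space of $X^D$ is smooth, and flops deform. So, by Proposition \ref{irred}, the marked threefolds obtained in this way lie in one irreducible family, independent of $D$. This family is preserved when the marking is changed by $W'$.

Let $T$ parametrize its general members, marked and anticanonically embedded. The group $W'$ acts on $T$ without changing the embedded threefold. So the generic member is defined over $\CC(T)^{W'}$, and the Galois group has the same image in $\operatorname{GL}(\Lambda')$ as $W'$. It therefore suffices to exhibit each type of Table~1 as a face with $(\Lambda')^{W'}=0$. Passing to a face amounts to contracting edges of the graph.

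\emph{Genus $6$, $8$, $12$.} Every graph is a contraction of the graph of an example, and $-1\in W$.

\emph{Genus $7$.} The group $W$ contains the automorphisms of the graph. Contracting two opposite edges in $2^\circ$ gives $\Theta_6$ or $\Theta_8$. Contracting a perfect matching of the octahedron, invariant under a rotation of order $3$, gives $\Cyc(3,3,3)$. In all five cases $W'$ is transitive on the vertices.

\emph{Genus $10$.} Index the coordinates by $(a,i)\in\{1,2,3\}\times\ZZ/3$ so that $\deg(e_{1i}+e_{2j}+e_{3k})=9+6(i+j+k)$. Then $W$ contains the translations with sum zero and the involution $e_{a,i}\mapsto-e_{a,-i}$. For each $a$, keep all three coordinates, only $e_{a,0}$, or none. In each of the five cases of \ref{g10}, the listed elements that preserve the face have no common invariant vector on it.

\emph{Genus $9$.} By \ref{g9}, $W$ contains the operations that exchange the two halves of every edge along a cycle of $K_4$. Moreover, every permutation of the four vertices lifts to $W$.
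\begin{itemize}
\item Keeping one, two or three edges of a triangle gives the unions of copies of $\Theta_2$. The exchanges alone leave no invariants.
\item Keeping the cut $\{12|34\}$ gives $\Theta(2,2,2,2)$. Contracting one half of $13$, or one half of each of $14$ and $23$, gives the two other graphs $\Theta$. The exchanges that preserve the face leave an invariant line. A suitable lift of $(13)(24)$ preserves the face and acts on this line by $-1$.
\item For the last two types keep all edges, and contract either nothing or one half of each of $12$ and $34$. The exchanges that preserve the face and suitable lifts of the Klein four-group leave no invariants.\qed
\end{itemize}
\end{case}

\end{document}
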